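\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{A Short Proof of the Information-Theoretic Thresholds\\ for Planted Dense Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The planted dense cycle is a model of small-world networks in which a geometric graph on a circle, with $n$ vertices and expected bandwidth $n\tau$, is observed through noise. Mao, Wein, and Zhang located the information-theoretic thresholds for detecting and recovering this graph in terms of $n\tau\lambda$, where $\lambda$ is the signal-to-noise ratio of one edge. We give a short, elementary proof of their full theorem. A count of spanning trees replaces the theory of $U$-statistics in the detection lower bound, and resampling the edges at one vertex replaces the mutual information argument in the recovery lower bound. The same calculations extend both lower bounds from $n\tau\lambda\to0$ to $n\tau\lambda\le\frac1{20}\log\frac1\tau$.
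\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{small-world network} in the style of Watts and Strogatz \cite{WS98}, the vertices have hidden positions on a circle, and nearby pairs are joined more often than distant ones. Two statistical questions arise. Can such a graph be told apart from an Erd\H{o}s--R\'enyi graph, and can the nearby pairs be identified?

These questions were studied for the Watts--Strogatz model in \cite{CLR17}, and sharp recovery thresholds for small bandwidth were found in \cite{DWXY20}. For the \emph{planted dense cycle}, where the positions are independent and uniform, Mao, Wein, and Zhang determined the thresholds for low-degree polynomial algorithms \cite{MWZ23} and then the information-theoretic thresholds \cite{MWZ24}. Comparing the two gives evidence of statistical-to-computational gaps. Recent work on related models does not cover the regime of \cite{MWZ24}. The general recovery thresholds of \cite{HL26} require the entropy of the hidden graph to be much larger than its number of edges, and the detection thresholds of \cite{MWX26,HuL26} concern spheres of growing dimension.

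The proof in \cite{MWZ24} is the only one known to us. It relies on decoupling and moment inequalities for $U$-statistics, and on a differential identity for conditional entropy. The proof in this paper uses only Cayley's formula for the number of trees and the inequalities of Markov, Chebyshev, and Cauchy--Schwarz.

\subsection{Problem setup}

We keep the setting of \cite{MWZ24}. All limits are taken as $n\to\infty$, and we assume $n\ge4$. The other parameters may vary with $n$, subject to
\begin{equation}\label{eq:parameters}
0<q<r<p\le1,\qquad 0<\tau<1/2,\qquad r=\tau p+(1-\tau)q .
\end{equation}
The index $e=ij$ runs over unordered pairs of distinct elements of $[n]:=\{1,\dots,n\}$. Put
\[
N:=\binom n2,\qquad \lambda:=\frac{(p-q)^2}{r(1-r)} .
\]

\begin{definition}[Model $\cP$, planted dense cycle]
Draw $z=(z_1,\dots,z_n)$ uniformly from $[0,1]^n$, and regard $[0,1]$ as a circle of length one. Set $X_{ij}=1$ if $z_i$ and $z_j$ are within distance $\tau/2$ on this circle, and $X_{ij}=0$ otherwise. Given $z$, the entries $A_e$ of the observed graph are independent, with law $\Bern(p)$ when $X_e=1$ and $\Bern(q)$ when $X_e=0$. The joint law of $(A,z)$ is $\cP$, and the law of $A$ is $\cP_A$.
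\end{definition}

\begin{definition}[Model $\cQ$, Erd\H{o}s--R\'enyi graph]
Under $\cQ$, the entries $A_e$ are i.i.d.\ $\Bern(r)$.
\end{definition}

\begin{definition}[Detection]
The error of a test $\Phi(A)\in\{0,1\}$ is $\cP\{\Phi=0\}+\cQ\{\Phi=1\}$. Strong detection means that the error tends to $0$. Weak detection means that its limit superior is less than $1$.
\end{definition}

\begin{definition}[Recovery]
The risk of a real-valued estimator $\hat X=\hat X(A)$ is $R(\hat X,X):=\sum_e\E(\hat X_e-X_e)^2$, computed under $\cP$. Strong recovery means that $R(\hat X,X)/(N\tau(1-\tau))$ tends to $0$. Weak recovery means that the limit superior of this ratio is less than $1$.
\end{definition}

\subsection{Main results}

The theorem below is Theorem~1.5 of \cite{MWZ24}, with one misprint corrected: the test there is said to achieve strong ``recovery''.

\begin{theorem}[Information-theoretic thresholds]\label{thm:main}
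Assume \eqref{eq:parameters}, together with $(\log n)^3\le n\tau\le\frac{n}{(\log n)^2}$ and $\frac{\log n}{n}\le r\le\frac12$.
\begin{itemize}
\item If $n\tau\lambda\to0$, then weak detection and weak recovery are both impossible.
\item If $\frac{n\tau\lambda}{\log n}\to\infty$ and $\frac{n\tau(p-r)}{\log n}\to\infty$, then strong detection and strong recovery are both possible.
\end{itemize}
\end{theorem}

\noindent
The four assertions are proved separately in Theorems~\ref{thm:det-lower}, \ref{thm:rec-lower}, \ref{thm:det-upper}, and~\ref{thm:rec-upper}. Of the standing assumptions on $n\tau$ and $r$, we use only $n\tau\ge6\log n$ and $r\le1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is contained in Theorems~\ref{thm:det-lower} and~\ref{thm:rec-lower}. The second follows from Theorems~\ref{thm:det-upper} and~\ref{thm:rec-upper} once we check that $n\tau\gamma/\log n\to\infty$, where
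\begin{equation}\label{eq:gamma}
\gamma:=\tfrac12(\sqrt p-\sqrt r)^2 .
\end{equation}
Since $(p-r)^2=(1-\tau)^2r(1-r)\lambda\ge r\lambda/8$, we indeed have
\[
\frac1\gamma\le\frac{8p}{(p-r)^2}=\frac{8}{p-r}+\frac{8r}{(p-r)^2}\le\frac8{p-r}+\frac{64}{\lambda}=o\Big(\frac{n\tau}{\log n}\Big).\qedhere
\]
\end{proof}

Remark~\ref{rmk:log} shows that the first part remains true whenever $n\tau\lambda\le\frac1{20}\log\frac1\tau$. For $\tau=n^{-b}$ with fixed $b\in(0,1)$, this removes the logarithmic gap between the two conditions on $n\tau\lambda$.

\subsection{Technical contributions}

Our detection lower bound starts as in \cite{MWZ24}, with a second moment restricted to an event on which the hidden points are not crowded. This leads to the expectation of a product over pairs of vertices. In \cite{MWZ24}, the product is bounded by the exponential of a $U$-statistic. That statistic is split along a partition of the circle, each piece is decoupled, and its moments of all orders are estimated using \cite{GLZ00}.

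We multiply the product out instead. The terms are indexed by graphs and factor over connected components, and trees contribute zero. Any other component consists of a spanning tree and at least one more edge. The tree supplies a factor of order at most $\tau$, and the additional edge supplies a factor $\lambda$ without adding a vertex. When $n\tau\lambda\to0$, these two factors outweigh the $n$ choices for the location of the component.

The tools in this step are classical. Bounding connected graphs by spanning trees is standard for the Mayer expansion in statistical mechanics (see \cite{PU09}), and \cite{BCKL13} applies it to partition functions on graphs of bounded degree. A subgraph expansion cut off at low degree underlies \cite{MWZ23}, and cluster expansions are used for other testing problems in \cite{BB23,WM25}. Our contribution is the observation that, once the degrees in one copy of the hidden graph are bounded, the crudest such estimate controls the entire second moment.

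The recovery lower bound in \cite{MWZ24} strengthens the detection bound to a bound on the Kullback--Leibler divergence, interpolates between $\cP$ and $\cQ$, and applies an entropy identity from \cite{DAM16}. We need none of these steps. The position $z_1$ affects only the entries of $A$ at vertex $1$, and their total signal-to-noise ratio is about $n\tau\lambda$. One application of Cauchy--Schwarz then shows that $A$ says almost nothing about $X_{12}$. This combines two devices familiar from community detection: examining a single vertex, as in genie-aided converses \cite{Abb18}, and conditioning on the labels of two vertices \cite{BMNN16}.

For the upper bounds, we follow \cite{MWZ24} in taking a union bound over the possible hidden graphs. We compare candidates by likelihood, as in \cite{DWXY20}, so that the classical Bhattacharyya bound serves for both detection and recovery.

\section{Lower bound for detection}\label{sec:detection}

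Every test has error at least $1-\TV(\cP_A,\cQ)$, where $\TV$ is the total variation distance. The following theorem therefore rules out weak detection.

\begin{theorem}\label{thm:det-lower}
If $n\tau\ge6\log n$ and $n\tau\lambda\to0$, then $\TV(\cP_A,\cQ)\to0$.
\end{theorem}

\subsection{Conditional second moment method}

Let $Y_e:=X_e-\tau$, and let $X'_e,Y'_e$ be the corresponding quantities for a second configuration $z'$. Since $\cP\{A_e=1\mid z\}=r+(p-q)Y_e$, the likelihood ratio of one entry is
\[
\ell_e(z):=\frac{\cP(A_e\mid z)}{\cQ(A_e)}=1+\frac{(p-q)Y_e\,(A_e-r)}{r(1-r)} .
\]
Under $\cQ$, the variable $A_e-r$ has mean zero and variance $r(1-r)$, so
\begin{equation}\label{eq:one-edge}
\E_\cQ[\ell_e(z)\,\ell_e(z')]=1+\lambda Y_eY'_e .
\end{equation}

\begin{lemma}\label{lem:second-moment}
Let $\cE\subset[0,1]^n$ have measure $1-\eps>0$, and let $M:=\sup_{z'\in\cE}\E_z\prod_e(1+\lambda Y'_eY_e)$. Then
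\[
2\TV(\cP_A,\cQ)\le\eps+\sqrt{M-1+2\eps}.
\]
\end{lemma}

\begin{proof}
The likelihood ratio of $\cP_A$ to $\cQ$ is $L:=\E_z\prod_e\ell_e(z)$. Its truncation $L_0:=\E_{z'}[\one_{z'\in\cE}\prod_e\ell_e(z')]$ satisfies $0\le L_0\le L$ and $\E_\cQ L_0=1-\eps$. By \eqref{eq:one-edge} and the independence of the entries under $\cQ$, we have $\E_\cQ L_0^2\le\E_\cQ[LL_0]\le M$. Hence
\[
2\TV(\cP_A,\cQ)=\E_\cQ|L-1|\le\E_\cQ[L-L_0]+\sqrt{\E_\cQ(L_0-1)^2}\le\eps+\sqrt{M-1+2\eps}.\qedhere
\]
\end{proof}

\subsection{Computations on the underlying cycle}

Both lower bounds rest on the following well-known consequence of rotational symmetry.

\begin{lemma}\label{lem:forest}
If $F$ is a forest on $[n]$, then the variables $(X_e)_{e\in F}$ are i.i.d.\ $\Bern(\tau)$.
\end{lemma}

\begin{proof}
Let $i$ be a leaf of $F$ with neighbor $j$. Given all positions except $z_i$, the variable $X_{ij}$ is $\Bern(\tau)$, while $X_e$ is determined for every other $e\in F$. Delete the edge $ij$ and use induction.
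\end{proof}

The next lemma is the main estimate. Its proof is in Section~\ref{sec:trees}.

\begin{lemma}\label{lem:product}
Let the real numbers $a_e$ satisfy $|a_e|\le\lambda$ for every $e$, and $\sum_{j\ne i}|a_{ij}|\le\delta$ for every $i$. Then
\[
\E\prod_e(1+a_eY_e)\le\exp\Big(n\lambda\sum_{k=3}^n(2\tau\delta)^{k-1}\ee^{(1+\delta)k}\Big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:det-lower}}

Let $\cE$ be the set of configurations whose hidden graph has maximum degree at most $2n\tau$. By Lemma~\ref{lem:forest}, the degree $D$ of a given vertex is $\Bin(n-1,\tau)$. A union bound and Markov's inequality give
\[
\eps\le n\,2^{-2n\tau}\,\E[2^D]\le n(\ee/4)^{n\tau}\le n\ee^{-n\tau/3}\le1/n .
\]

Fix $z'\in\cE$. Since $|Y'_e|\le1$ and $|Y'_e|\le X'_e+\tau$, Lemma~\ref{lem:product} applies to $a_e:=\lambda Y'_e$ with $\delta:=3n\tau\lambda$. Put $\beta:=\delta\ee^{1+\delta}$. Using $n\lambda\le\delta/(2\tau)$, we obtain
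\begin{equation}\label{eq:M}
M\le\exp\Big(\sum_{k\ge3}(2\tau)^{k-2}\beta^k\Big)\le\exp(4\tau\beta^3)\qquad\text{whenever }\tau\beta\le1/4 .
\end{equation}
By assumption $\beta\to0$, so $M\le1+o(1)$. Lemma~\ref{lem:second-moment} now gives $\TV(\cP_A,\cQ)\to0$. \qed

\subsection{Summation over spanning trees}\label{sec:trees}

We prove Lemma~\ref{lem:product}. A graph is identified with its edge set, so it has no isolated vertices. For a graph $H$ with vertices in $[n]$, write $a_H:=\prod_{e\in H}a_e$ and $w(H):=a_H\,\E\prod_{e\in H}Y_e$.

\paragraph{Step 1: Reducing to connected graphs}
Different components of $H$ involve disjoint sets of positions, so $w(H)$ is the product of $w(C)$ over the components $C$ of $H$. Since a graph is determined by its set of components,
\begin{equation}\label{eq:components}
\E\prod_e(1+a_eY_e)=\sum_Hw(H)\le\prod_C\big(1+|w(C)|\big)\le\exp\Big(\sum_C|w(C)|\Big),
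\end{equation}
where $C$ ranges over all nonempty connected graphs.

If $C$ is a tree, then $w(C)=0$ by Lemma~\ref{lem:forest}. Otherwise $C$ has $k\ge3$ vertices, and it is the disjoint union of a spanning tree $T$ and a \emph{nonempty} set $S$ of pairs of vertices of $T$. We use $|Y_e|\le1$ on $S$. On $T$, we use Lemma~\ref{lem:forest} and $\E|Y_e|=2\tau(1-\tau)$. This gives
\begin{equation}\label{eq:weight}
|w(C)|\le(2\tau)^{k-1}\,|a_T|\,|a_S| .
\end{equation}
It remains to sum the right-hand side over $S$ and then over $T$.

\paragraph{Step 2: Summing over the additional edges}
Fix a tree $T$ with $k$ vertices, and let $s$ be the sum of $|a_e|$ over all pairs of its vertices. The two hypotheses give $s\le k^2\lambda$ and $s\le k\delta$. Therefore
\begin{equation}\label{eq:extra}
\sum_{S\ne\varnothing}|a_S|\le\ee^s-1\le s\,\ee^s\le k^2\lambda\,\ee^{k\delta}.
\end{equation}

\paragraph{Step 3: Summing over the trees}
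Fix a tree $T_0$ on $[k]$, and sum $|a_{\varphi(T_0)}|$ over injections $\varphi:[k]\to[n]$. Summing over the image of a leaf costs a factor of at most $\delta$. Removing leaves one at a time, with $n$ choices for the last vertex, we find that the sum is at most $n\delta^{k-1}$. By Cayley's formula, there are $k^{k-2}$ trees on $[k]$. Each tree $T$ with $k$ vertices in $[n]$ equals $\varphi(T_0)$ for exactly $k!$ pairs $(T_0,\varphi)$. Since $k^k/k!\le\ee^k$,
\begin{equation}\label{eq:trees}
\sum_{T\text{ with }k\text{ vertices}}|a_T|\le\frac{k^{k-2}}{k!}\,n\delta^{k-1}\le\frac{\ee^k}{k^2}\,n\delta^{k-1}.
\end{equation}
By \eqref{eq:weight}, \eqref{eq:extra}, and \eqref{eq:trees}, the graphs with $k$ vertices contribute at most $n\lambda(2\tau\delta)^{k-1}\ee^{(1+\delta)k}$ to the last sum in \eqref{eq:components}. This proves Lemma~\ref{lem:product}. \qed

\section{Lower bound for recovery}\label{sec:recovery}

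From the previous section, the next proof uses only \eqref{eq:one-edge} and Lemma~\ref{lem:forest}.

\begin{theorem}\label{thm:rec-lower}
Suppose that $n\tau\ge1$, and let $\eta:=(\ee^{2n\tau\lambda}-1)^{1/2}$. Every estimator satisfies
\[
R(\hat X,X)\ge N\tau(1-\tau-2\eta).
\]
In particular, weak recovery is impossible if $n\tau\lambda\to0$.
\end{theorem}

\begin{proof}
By symmetry, it is enough to bound the error in estimating $X_{12}$. The best estimator is the posterior mean $g=g(A):=\E[X_{12}\mid A]\in[0,1]$, which we set to $0$ on graphs of probability zero. Let $m_x:=\E[g\mid X_{12}=x]$ for $x\in\{0,1\}$. Since $\E g^2=\E[gX_{12}]=\tau m_1$,
\begin{equation}\label{eq:mmse}
\E(g-X_{12})^2=\tau(1-m_1).
\end{equation}
We must show that $m_1\le\tau+2\eta$.

Draw $(A,z)$ from $\cP$, and overwrite $A_{12},\dots,A_{1n}$ with fresh independent $\Bern(r)$ variables. Denote the resulting law by $\tilde\cP$ and its expectation by $\tilde\E$. Under $\tilde\cP$, the position $z_1$ is uniform and independent of $(A,z_2)$, so $X_{12}$ is independent of $A$. The density of $\cP$ with respect to $\tilde\cP$ is $\Lambda:=\prod_{j=2}^n\ell_{1j}(z)$, and $\tilde\E[\Lambda\mid z]=1$. Apply \eqref{eq:one-edge} with $z'=z$, and then Lemma~\ref{lem:forest} to the star at vertex $1$, to get
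\begin{equation}\label{eq:star}
\tilde\E[\Lambda^2\mid X_{12}=x]=\E\Big[\prod_{j=2}^n(1+\lambda Y_{1j}^2)\Bigm|X_{12}=x\Big]\le(1+\lambda)(1+\lambda\tau)^{n-2}\le\ee^{2n\tau\lambda}.
\end{equation}
By Cauchy--Schwarz, for both values of $x$,
\[
|m_x-\tilde\E g|=\big|\tilde\E[(\Lambda-1)g\mid X_{12}=x]\big|\le\eta .
\]
Thus $|m_1-m_0|\le2\eta$. Since $\tau=\E g$ is a weighted average of $m_0$ and $m_1$, we conclude that $m_1\le\tau+2\eta$.
\end{proof}

The following strengthening is not needed for Theorem~\ref{thm:main}.

\begin{remark}[Gaining a logarithmic factor]\label{rmk:log}
Suppose that $n\tau\ge6\log n$, $\tau\to0$, and $n\tau\lambda\le\frac1{20}\log\frac1\tau$. Then weak detection and weak recovery are still impossible.

Indeed, now $\beta=O(\tau^{-1/6})$ and $\eps\le1/n\le\tau$, so \eqref{eq:M} and Lemma~\ref{lem:second-moment} give $\TV(\cP_A,\cQ)=O(\tau^{1/4})$. Overwriting the entries at vertex $1$ sends $\cP_A$ to $\tilde\cP_A$ and preserves $\cQ$, so $\TV(\tilde\cP_A,\cQ)\le\TV(\cP_A,\cQ)$. Hence $\tilde\E g^2\le\tilde\E g\le\tau+2\TV(\cP_A,\cQ)=O(\tau^{1/4})$. By Cauchy--Schwarz and \eqref{eq:star}, we get $m_1^2\le\tau^{-1/10}\,\tilde\E g^2\to0$. The error in \eqref{eq:mmse} is therefore $(1-o(1))\tau$.
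\end{remark}

\section{Upper bounds}\label{sec:upper}

Let $\Xfrak$ be the set of values that $X$ takes with positive probability. Write $|X|:=\sum_e|X_e|$, and write $\cP_{X'}$ for the law of $A$ given $X=X'$. Recall $\gamma\in(0,1/2]$ from \eqref{eq:gamma}. Both upper bounds follow from a count of the candidates and a bound on the chance that one wrong candidate is preferred.

\begin{lemma}\label{lem:count}
The set $\Xfrak$ has at most $n^{3n}$ elements.
\end{lemma}

\begin{proof}
Center a closed arc of length $\tau/2$ at each $z_i$. Then $X_{ij}=1$ exactly when arcs $i$ and $j$ meet. Almost surely the $2n$ labeled endpoints are distinct, and their order around the circle determines which arcs meet. So $|\Xfrak|\le(2n)!\le(2n)^{2n}\le n^{3n}$.
\end{proof}

\begin{lemma}[Bhattacharyya bound]\label{lem:pair}
Let $\mu=\bigotimes_e\Bern(u_e)$ and $\nu=\bigotimes_e\Bern(v_e)$. Suppose that $\{u_e,v_e\}$ equals $\{p,r\}$ or $\{p,q\}$ for at least $m$ pairs $e$. Then $\mu\{A:\nu(A)\ge\mu(A)\}\le\ee^{-\gamma m}$.
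\end{lemma}

\begin{proof}
Using $\sqrt{(1-u)(1-v)}\le1-\frac{u+v}2$, we bound the probability by
\[
\sum_A\sqrt{\mu(A)\nu(A)}=\prod_e\Big(\sqrt{u_ev_e}+\sqrt{(1-u_e)(1-v_e)}\Big)\le\prod_e\Big(1-\tfrac12(\sqrt{u_e}-\sqrt{v_e})^2\Big).
\]
Since $q<r<p$, at least $m$ of the factors are at most $1-\gamma\le\ee^{-\gamma}$.
\end{proof}

We begin with detection.

\begin{theorem}\label{thm:det-upper}
Let $\Phi(A)=1$ if some $X'\in\Xfrak$ with $|X'|\ge N\tau/2$ satisfies $\cP_{X'}(A)>\cQ(A)$, and let $\Phi(A)=0$ otherwise. If $n\tau\gamma\ge16\log n$, then $\Phi$ achieves strong detection.
\end{theorem}

\begin{proof}
Take $m=N\tau/2$, so that $\gamma m\ge4(n-1)\log n$ and in particular $N\tau\to\infty$. By Lemmas~\ref{lem:count} and~\ref{lem:pair},
\[
\cQ\{\Phi=1\}\le n^{3n}\ee^{-\gamma m}\le n^{4-n}\to0 .
\]
Any two edges form a forest, so by Lemma~\ref{lem:forest} the variable $|X|$ has mean $N\tau$ and variance at most $N\tau$. Under $\cP$, if $\Phi=0$, then either $|X|<N\tau/2$, or $|X|\ge m$ and $\cQ(A)\ge\cP_X(A)$. Chebyshev's inequality bounds the first event, and Lemma~\ref{lem:pair} bounds the second given $X$. Thus
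\[
\cP\{\Phi=0\}\le\frac4{N\tau}+\ee^{-\gamma m}\to0 .\qedhere
\]
\end{proof}

For recovery, we use maximum likelihood.

\begin{theorem}\label{thm:rec-upper}
Let $\hat X$ maximize $\cP_{X'}(A)$ over $X'\in\Xfrak$. Then $R(\hat X,X)\le5n(\log n)/\gamma$. In particular, $\hat X$ achieves strong recovery if $n\tau\gamma/\log n\to\infty$.
\end{theorem}

\begin{proof}
Take $m=4n(\log n)/\gamma$ and condition on $X\in\Xfrak$. If $|\hat X-X|\ge m$, then some $X'\in\Xfrak$ with $|X'-X|\ge m$ satisfies $\cP_{X'}(A)\ge\cP_X(A)$. By Lemmas~\ref{lem:count} and~\ref{lem:pair}, this has probability at most $n^{3n}\ee^{-\gamma m}=n^{-n}$. The entries of $X$ and $\hat X$ lie in $\{0,1\}$, so
\[
R(\hat X,X)=\E|\hat X-X|\le m+Nn^{-n}\le5n(\log n)/\gamma .
\]
After division by $N\tau(1-\tau)$, this is at most $20\log n/((n-1)\tau\gamma)$.
\end{proof}

\end{document}
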